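\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Generalized ovals and additive codes of length $q^h+2$ by counting roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\FF{\mathbb{F}}
\def\PG{\mathrm{PG}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\maketitle

\begin{abstract}
Krotov and Kurz showed that $\FF_q^{hs+\lfloor h/2\rfloor}$ contains $q^h+2$ subspaces of dimension $h$ with at most $s$ of them in any hyperplane. Bartoli, Giannoni, Marino, and Zhou obtained this result in dual form. Both proofs sort the sets of $s+1$ subspaces into types and settle each type with a Vandermonde matrix. We write down the corresponding additive code and verify it by a single count of the roots of a polynomial. The same count gives the known codes of length $q^h+3$ and a non-additive version over every alphabet of prime power size. As an application, we recover in a few lines the symmetric systems for which Krotov and Kurz give a separate construction.
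\end{abstract}

\section{Introduction}
An additive code over $\FF_{q^h}$ only needs to be linear over the subfield $\FF_q$, so its dimension can be any multiple of $1/h$. In geometric terms, such a code is a multiset of subspaces of dimension at most $h$ over $\FF_q$. Its minimum distance is governed by the largest number of these subspaces in a hyperplane, see \cite{BLP}. We write $n_q(r,h;s)$ for the largest size of such a multiset in $\FF_q^r$ when this number is $s$.

The classical examples are the ovals of a projective plane and their generalizations, for which $r=3h$ and $s=2$. For odd $q$ one has $n_q(3h,h;2)=q^h+1$ \cite{Thas}. The main general construction of Krotov and Kurz \cite[Theorem~4]{KK} shows that one more subspace fits into a space of somewhat smaller dimension: for all prime powers $q$ and all $h,s\ge2$,
\begin{equation}\label{eq_main}
  n_q\bigl(hs+\lfloor h/2\rfloor,h;s\bigr)\ge q^h+2 .
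\end{equation}
An earlier preprint of Bartoli, Giannoni, Marino, and Zhou \cite[Section~4.1]{BGMZ} contains this construction in the dual language of subspace packings.

Here we give a shorter proof of \eqref{eq_main}, see Theorem~\ref{thm_main}. We evaluate a polynomial of degree at most $s$ on $\FF_{q^h}$ and append two symbols. Every zero among the appended symbols lowers the bound on the degree by one, and so it costs the polynomial a possible root. The resulting codes are those of \cite{BGMZ,KK}. What we simplify is the verification, which uses only the fact that a non-zero polynomial has no more roots than its degree. The upper bounds and the computational results of \cite{KK} are not considered.

Section~\ref{sec_preliminaries} fixes the notation. Section~\ref{sec_roots} contains the proof, a comparison with earlier work, and two variations. Automorphisms are the subject of Section~\ref{sec_automorphisms}.

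\section{Preliminaries}
\label{sec_preliminaries}
Let $q$ be a prime power. We identify $\FF_{q^h}$ with $\FF_q^h$ by fixing a basis, and call the $h$ coordinates of a field element its \emph{digits}. An $[n,r/h,d]_q^h$ code is an $r$-dimensional $\FF_q$-subspace of $\FF_{q^h}^n$ with minimum Hamming distance $d$. The $n$ entries of a word are its \emph{symbols}. Dimensions of subspaces are algebraic, and an $h$-space is a subspace of dimension $h$.

\begin{definition}[\cite{BLP,KK}]
Let $r>h$. Consider a multiset of $n$ subspaces of $\FF_q^r$, each of dimension at most $h$, and let $s$ be the largest number of them that lie in a common hyperplane. The multiset is then called a projective $h-(n,r,s)_q$ system, and it is faithful if it consists of $h$-spaces. The largest possible $n$ for given $q$, $r$, $h$, $s$ is denoted by $n_q(r,h;s)$.
\end{definition}

We need one direction of the standard correspondence between codes and projective systems, cf.\ \cite[Theorem~5]{BLP}, and include its proof.

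\begin{lemma}\label{lemma_dictionary}
Let $V$ be an $\FF_q$-space of dimension $r>h$, and let $\varphi_1,\dots,\varphi_n\colon V\to\FF_q^h$ be linear maps. If every non-zero $f\in V$ satisfies $\varphi_i(f)=0$ for at most $s$ indices $i$, then $n_q(r,h;s)\ge n$.
\end{lemma}
\begin{proof}
Let $S_i$ be the subspace of the dual space $V^*$ spanned by the $h$ components of $\varphi_i$. Every hyperplane of $V^*$ has the form $\{\lambda:\lambda(f)=0\}$ with $f\ne0$, and it contains $S_i$ iff $\varphi_i(f)=0$. So no hyperplane contains more than $s$ of the $S_i$. If none contains exactly $s$, add copies of a fixed $h$-space, one at a time, until one does.
\end{proof}

\section{At most \texorpdfstring{$s$}{s} subspaces in a hyperplane -- counting roots}
\label{sec_roots}

\subsection{The construction}

\begin{theorem}\label{thm_main}
For $h\ge2$ and $s\ge1$ we have $n_q(hs+\lfloor h/2\rfloor,h;s)\ge q^h+2$.
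\end{theorem}
\begin{proof}
Put $m=\lfloor h/2\rfloor$. Let $V$ consist of the polynomials
$$f=f_sx^s+f_{s-1}x^{s-1}+\dots+f_0\in\FF_{q^h}[x]$$
for which the last $h-m$ digits of $f_s$ are zero. This is an $\FF_q$-space of dimension $hs+m$. Let $a$ be the string of the first $m$ digits of $f_s$. Let $b$ and $c$ be the strings of the first $h-m$ and the last $h-m$ digits of $f_{s-1}$; together they cover all digits of $f_{s-1}$. We assign to $f$ the $q^h+2$ symbols
\begin{equation}\label{eq_word}
  f(\alpha)\quad(\alpha\in\FF_{q^h}),\qquad (a,b),\qquad (a,c),
\end{equation}
which lie in $\FF_q^h$ and depend $\FF_q$-linearly on $f$.

Let $f\neq0$, and let $j$ be the number of zeros among the last two symbols. One such zero forces $f_s=0$, and two force $f_s=f_{s-1}=0$. Thus $\deg f\le s-j$, and at most $s-j$ of the values $f(\alpha)$ are zero. So at most $(s-j)+j=s$ symbols vanish, and Lemma~\ref{lemma_dictionary} applies.
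\end{proof}

Each symbol in \eqref{eq_word} takes all values in $\FF_q^h$, so that the corresponding $q^h+2$ subspaces of $V^*$ have dimension exactly $h$. For $s\le q^h$ the space $V$ contains a polynomial of degree $s$ with $s$ distinct roots. This gives the coding theoretic form of the result.

\begin{corollary}
For $h\ge2$ and $1\le s\le q^h$, the words \eqref{eq_word} form an additive
$\left[q^h+2,\;s+\lfloor h/2\rfloor/h,\;q^h+2-s\right]_q^h$ code whose projective system is faithful.
\end{corollary}

\begin{example}
Let $h=s=2$, and let $(1,\omega)$ be a basis of $\FF_{q^2}$ over $\FF_q$. For $a,b,c\in\FF_q$ and $e\in\FF_{q^2}$ take the $q^2$ values of $ax^2+(b+c\omega)x+e$, followed by $a+b\omega$ and $a+c\omega$. These words form a $[q^2+2,5/2,q^2]_q^2$ code. Geometrically, they give $q^2+2$ lines in $\PG(4,q)$, no three of them in a hyperplane.
\end{example}

\subsection{Discussing the earlier proofs}

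The proof in \cite{KK} starts from the columns of a Reed--Solomon generator matrix. Vandermonde determinants show that their spans avoid the members of a flag. After passing to the subfield, the configuration is projected from a subspace of dimension $\lceil h/2\rceil$, and two further $h$-spaces are chosen by a dimension count. Three types of $(s+1)$-sets are then shown to span the quotient space.

The proof in \cite{BGMZ} needs no projection. It lists $q^h+2$ subspaces of codimension $h$, two of which come from disjoint subspaces of $\FF_{q^h}$. It then shows for four types of $(s+1)$-sets, two of them symmetric, that the intersection is trivial. The types are reduced to Vandermonde systems of sizes $s+1$, $s$, and $s-1$.

The kernels of the symbols \eqref{eq_word} are an instance of the subspaces of \cite{BGMZ}, and their annihilators are an instance of those of \cite{KK}. However, we look at one codeword instead of $s+1$ subspaces. The three linear systems are thereby replaced by the one inequality $\deg f\le s-j$. No quotient space, determinant, or dimension of a sum or an intersection has to be computed.

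The tools are classical. Counting roots is the usual proof of the minimum distance of Reed--Solomon codes \cite{RS}. Additive versions with restricted coefficients appear in \cite[Section~2]{BLP}, and Roth and Lempel \cite{RL} append two symbols built from the two leading coefficients. Appending one symbol for each of two subcodes is the pattern of Alltop's Construction~XX \cite{Alltop}; see also \cite{BET} for suffixes with unequal error protection. Finally, the appended symbols form a very small priority encoding in the sense of \cite{PET}: any $j$ of them determine the $j$ leading coefficients.

\subsection{Variations}

The property just mentioned is all that the count uses. With three appended symbols it gives the second construction of \cite[Section~4.2]{BGMZ}.

\begin{proposition}[\cite{BGMZ}]
If $s\ge2$ and $m=\lfloor h/2\rfloor-\lceil h/3\rceil\ge1$, then $n_q(hs+m,h;s)\ge q^h+3$.
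\end{proposition}
\begin{proof}
Define $V$ and $a$ as before, using the new value of $m$. Cover the digits of $f_{s-1}$ by two strings $b_1,b_2$ of length $\lceil h/2\rceil$, and those of $f_{s-2}$ by three strings $c_1,c_2,c_3$ of length $\lceil h/3\rceil$. To the values of $f$ append
$$(a,b_1,c_1),\qquad(a,b_2,c_2),\qquad(a,b_1+b_2,c_3)\ \in\FF_q^h.$$
Any one of these symbols determines $f_s$, any two also determine $f_{s-1}$, and all three also determine $f_{s-2}$. So $j$ zeros among them force $\deg f\le s-j$ for $f\ne0$, and we conclude as in Theorem~\ref{thm_main}.
\end{proof}

Since the argument does not work with subspaces, it also needs neither additivity nor a subfield.

\begin{proposition}\label{prop_nonadditive}
Let $Q$ be a prime power, $1\le s\le Q$, and $t=\lceil\sqrt Q\,\rceil$. There is a code of length $Q+2$ over $\FF_Q$ with $Q^s\lfloor Q/t\rfloor$ words and minimum distance at least $Q+2-s$.
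\end{proposition}
\begin{proof}
Choose $U\subseteq\FF_Q$ with $|U|=\lfloor Q/t\rfloor$. Label the elements of $\FF_Q$ by distinct pairs in $\{1,\dots,t\}^2$, and identify $U\times\{1,\dots,t\}$ with a subset of $\FF_Q$. Encode each $f\in\FF_Q[x]$ with $\deg f\le s$ and $f_s\in U$ by its $Q$ values, followed by $(f_s,b)$ and $(f_s,c)$, where $(b,c)$ is the label of $f_{s-1}$. If the words of $f\ne g$ agree in $j$ of the last two positions, then $\deg(f-g)\le s-j$. Hence they agree in at most $s$ positions in total.
\end{proof}

For $Q=q^h$ we have $t\le q^{\lceil h/2\rceil}$, so these codes are at least as large as the additive ones above. For odd $h$ they can be larger: $Q=125$ gives $10\cdot Q^s$ words instead of $5\cdot Q^s$.

\section{Translations as automorphisms}
\label{sec_automorphisms}

In \cite[Appendix~A]{KK} the case $h=s=2$ is treated a second time, for odd primes $q$, in order to obtain a prescribed automorphism group of order $q^2$. That proof analyzes the orbits of the group by solving systems of quadratic equations. For polynomials, such a group is given by the substitutions $x\mapsto x+\gamma$, and it exists for all parameters.

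\begin{proposition}\label{prop_group}
The $q^h+2$ subspaces of $V^*$ given by \eqref{eq_word} are distinct. The additive group of $\FF_{q^h}$ acts linearly on $V^*$, fixing two of them and permuting the other $q^h$ regularly.
\end{proposition}
\begin{proof}
The subspaces are the annihilators of the kernels of the symbols, so it suffices to consider these kernels. If $u\ne0$ is an admissible leading coefficient, then $u(x-\alpha)^s$ lies only in the kernel belonging to $\alpha$. The last two kernels differ since $b$ and $c$ use different sets of digit positions.

The map $T_\gamma\colon f(x)\mapsto f(x+\gamma)$ preserves $f_s$, so it acts linearly on $V$. It sends the kernel belonging to $\alpha$ to the one belonging to $\alpha-\gamma$. If $f_s=0$, then it also preserves $f_{s-1}$, so it fixes each of the last two kernels.
\end{proof}

\begin{remark}
Let $q$ be odd, $h=s=2$, and let $\beta\in\FF_q$ be a non-square. Use the basis $(1,\omega)$ with $\omega^2=\beta$, and introduce coordinates $w\in\FF_q^5$ on $V$ by
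$$f=\tfrac12w_5x^2+(w_3+w_4\omega)x+w_1+w_2\omega+\tfrac12(w_3+\beta w_4).$$
Substituting $x+1$ and $x+\omega$ for $x$ gives
\begin{align*}
T_1(w)&=(w_1+w_3,\;w_2+w_4,\;w_3+w_5,\;w_4,\;w_5),\\
T_\omega(w)&=(w_1+\beta w_4,\;w_2+w_3,\;w_3,\;w_4+w_5,\;w_5).
\end{align*}
The matrices of these maps, acting on columns, are the matrices $A$ and $B$ prescribed in \cite[Appendix~A]{KK}. So the existence of a faithful $2-(q^2+2,5,2)_q$ system invariant under $A$ and $B$, which is the theorem of that appendix, is a special case of Proposition~\ref{prop_group}.
\end{remark}

\end{document}
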